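\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\af}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\N}{{\mathbf{N}}}
\newcommand{\T}{{\mathbf{T}}}
\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\andeqn}{\qquad {\mbox{and}} \qquad}

\title[Explicit towers for Furstenberg transformations]{Explicit
  Rokhlin towers for noncommutative Furstenberg transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Osaka and Phillips
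on the tracial Rokhlin property
for fully irrational Furstenberg transformations of rotation algebras.
Each tower is a segment of the orbit of one Rieffel projection,
whose parameters are supplied by Kronecker's theorem.
The proof uses no von Neumann algebras, no perturbation of projections,
and no theorems on real rank, tracial rank, or comparison.

We also give a short, separate proof of the general outerness criterion
from which the theorem was originally deduced.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{Sec:Intro}

Osaka and Phillips studied in~\cite{OP2}
a noncommutative version of Furstenberg's skew products
on the torus~\cite{Fr}.
The torus is replaced by the rotation algebra $A_{\te},$
the universal C*-algebra on unitaries $u$ and $v$
with $v u = e^{2 \pi i \te} u v,$
and the skew product by the automorphism $\af_{\te, \gm, d, f}$ given by
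\[
u \mapsto e^{2 \pi i \gm} u
\andeqn
v \mapsto \exp (2 \pi i f (u)) u^d v.
\]
Here $\gm$ is a real number, $d$ is an integer,
and $f$ is a continuous real function on the circle.
Their main result, Theorem~3.3 of~\cite{OP2},
is that rational independence of $1, \te, \gm$
implies the tracial Rokhlin property for $\af_{\te, \gm, d, f},$
whatever $d$ and $f$ may be.
By~\cite{OP1}, this has strong consequences for the crossed product,
among them real rank zero and stable rank one.

The original proof starts from the Elliott-Evans theorem~\cite{EE},
which shows that $A_{\te}$ has tracial rank zero.
It obtains towers in the hyperfinite II$_1$ factor
from the work of Connes~\cite{Cn},
and returns to the C*-algebra
through a long series of approximation lemmas.
The later and more general theorems
of Matui (Section~4 of~\cite{Mt})
and of Matui and Sato (Theorem~3.7 of~\cite{MS})
also assume tracial rank zero and pass through the weak closure.

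In this paper, we write the towers down (Theorem~\ref{Main}).
We take a Rieffel projection $p$ in $C^* (u^k, v^m),$
for suitable $k$ and $m,$
and use $p, \af (p), \ldots, \af^n (p)$ without modification.
In the standard representation on $L^2$ of the circle,
$p$ lies between the characteristic functions of two sets
of nearly equal measure,
and applying $\af$ rotates both sets.
This one observation gives both the orthogonality of the levels
and the smallness of the remainder.
The element $\af (v)$ never enters the argument.

The ingredients have a history.
The projections are those of Powers and Rieffel~\cite{Rf}.
Approximately central ones, built from powers of the generators,
occur in~\cite{EE} and~\cite{Wl}.
The choice of two approximately central monomials
with nearly prescribed commutation constant
goes back to Blackadar, Kumjian, and R{\o}rdam (Lemma~4.6 of~\cite{BKR}).
Rotation subalgebras were used to obtain Rokhlin properties
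for gauge automorphisms of noncommutative tori
by Kishimoto (Section~6 of~\cite{Ks2})
and by Phillips (Section~6 of~\cite{Ph1}, Section~2 of~\cite{Ph2}).
Moreover, Osaka and Phillips mention after Corollary~3.5 of~\cite{OP2},
without giving the argument,
that their theorem can be proved without the trace representation
and without tracial rank zero.

The closest written argument we know is that of Phillips,
for gauge automorphisms of finite order,
and we choose $k$ and $m$ in the same manner as he chooses his monomials.
He finds the base of the tower
by applying the real rank zero theorem to an auxiliary rotation algebra.
Since that projection is not explicit,
it must then be transported to nearby rotation algebras
by means of a continuous field, on which the trace is continuous.
In addition, a tower whose remainder is only known to have small trace
needs a comparison theorem to finish the proof.
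All of these steps are absent here.
Approximate centrality is a Lipschitz estimate,
and the remainder is moved into the given hereditary subalgebra
by translating finitely many arcs.
Apart from Kronecker's theorem,
we use only the simplicity of $A_{\te}$
and its faithful conditional expectation onto $C^* (u).$

Section~\ref{Sec:Supp} contains two lemmas
about projections dominated by characteristic functions,
and Section~\ref{Sec:Tower} contains the construction of the towers.
These two sections are the whole proof of the main theorem.
The other examples in~\cite{OP2},
including the algebras of Milnes and Walters,
rest on a general criterion, Theorem~2.17 there.
In Section~\ref{Sec:Outer}, which is independent of the rest,
we deduce that criterion from Connes' theorem
without the approximation lemmas of~\cite{OP2}.

\section{Supports of projections in irrational rotation
  algebras}\label{Sec:Supp}

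Let $\T = \R / \Z,$ with Lebesgue measure $\mu,$
and let $\te$ be irrational.
Since $A_{\te}$ is simple,
we may identify it with the C*-algebra on $L^2 (\T)$ generated by
\[
(u \xi) (t) = e^{2 \pi i t} \xi (t)
\andeqn
(v \xi) (t) = \xi (t + \te).
\]
Then $C^* (u)$ is $C (\T),$ acting by multiplication,
and $(v h v^*) (t) = h (t + \te)$ for $h \in C (\T).$
The finite sums $\sum_l h_l v^l,$ with $h_l \in C (\T),$
are dense in $A_{\te},$
and $\sum_l h_l v^l \mapsto h_0$ extends to a faithful
conditional expectation $E \colon A_{\te} \to C (\T).$
(See Section~VI.1 of~\cite{Dv}.)

For a Borel set $S \subset \T,$
we write $\chi_S$ for the projection of $L^2 (\T)$ onto $L^2 (S).$
It is usually not in $A_{\te}.$
Inequalities involving it are inequalities of operators on $L^2 (\T).$

\begin{lem}\label{Move}
Let $\af \in \Aut (A_{\te})$ satisfy $\af (u) = e^{2 \pi i \gm} u.$
Let $X \subset \T$ be closed, let $Y \subset \T$ be open,
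and let $p \in A_{\te}$ be a projection with $\chi_Y \leq p \leq \chi_X.$
Then
\[
\chi_{Y - \gm} \leq \af (p) \leq \chi_{X - \gm}.
\]
\end{lem}

\begin{proof}
Put $h (t) = \dist (t, X)$ (or $h = 1$ if $X$ is empty).
Then $h p = 0,$ so $\af (h) \af (p) = 0.$
Now $\af (h)$ is the function $t \mapsto h (t + \gm),$
whose kernel as an operator is $L^2 (X - \gm).$
This gives the second inequality.
The first follows by applying the same reasoning
to $1 - p \leq \chi_{\T \setminus Y}.$
\end{proof}

The next lemma takes the place of comparison theory.
Both of its devices are familiar from the study of crossed products:
cutting down to a small arc in order to remove the powers of $v,$
and using the dynamics to move the pieces of one set into another.

\begin{lem}\label{Small}
Let $x \in A_{\te}$ be positive and nonzero.
Then there is $\rho \in (0, 1]$ with the following property.
If $K \subset \T$ is closed and $\mu (K) < \rho,$
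then every projection $q \in A_{\te}$ with $q \leq \chi_K$
is Murray-von Neumann equivalent in $A_{\te}$
to a projection in ${\overline{x A_{\te} x}}.$
\end{lem}

\begin{proof}
As $E$ is faithful, we may scale $x$ so that $\| E (x) \| > 3.$
Choose $y = \sum_{| l | \leq L} h_l v^l$ with $\| x - y \| < 1.$
Then also $\| E (x) - h_0 \| < 1.$
Let $I$ be a nonempty open arc on which $E (x) \geq 3,$
so short that it is disjoint from $I + l \te$ for $0 < | l | \leq L.$
Then $\chi_I y \chi_I = h_0 \chi_I.$
Hence $\| \chi_I x \chi_I - E (x) \chi_I \| < 2,$ and so
\[
\chi_I x \chi_I \geq \chi_I.
\]
Take $\rho = \mu (I).$

Given $K$ and $q,$
cover $K$ by open arcs $J_1, \ldots, J_r$ of total length less than $\rho.$
There are disjoint open arcs $I_1, \ldots, I_r \subset I$
with $I_j$ strictly longer than $J_j.$
Since $\Z \te$ is dense in $\T,$
there are $m_j \in \Z$ with $J_j - m_j \te \subset I_j.$
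Choose nonnegative functions $g_j \in C (\T),$ vanishing off $J_j,$
such that $\sum_j g_j^2 = 1$ on $K,$ and set
\[
z = \sum_{j = 1}^r v^{m_j} g_j q \in A_{\te}.
\]
The $j$-th summand has range in $L^2 (I_j).$
Therefore $\chi_I z = z$ and $z^* z = \sum_j q g_j^2 q = q.$
It follows that $c = z^* x z$ satisfies $c \geq q,$
so that $c$ is invertible in $q A_{\te} q.$
Now $s = x^{1/2} z c^{- 1/2}$ satisfies
$s^* s = q$ and $s s^* \in {\overline{x A_{\te} x}}.$
\end{proof}

\section{Rokhlin towers for noncommutative Furstenberg
  transformations}\label{Sec:Tower}

The property to be verified is the following one,
from Definition~1.1 of~\cite{OP1}.

\begin{dfn}\label{TRP}
An automorphism $\af$ of a stably finite simple unital C*-algebra $A$
has the {\emph{tracial Rokhlin property}} if,
given a finite set $F \subset A,$ numbers $\ep > 0$ and $n \in \N,$
and a positive element $x \in A \setminus \{ 0 \},$
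one can find mutually orthogonal projections $e_0, \ldots, e_n \in A$
satisfying:
\begin{itemize}
\item[(1)]
$\| \af (e_j) - e_{j + 1} \| < \ep$ whenever $0 \leq j < n.$
\item[(2)]
$\| [e_j, a] \| < \ep$ whenever $0 \leq j \leq n$ and $a \in F.$
\item[(3)]
Some projection in ${\overline{x A x}}$
is Murray-von Neumann equivalent to $1 - \sum_{j = 0}^n e_j.$
\end{itemize}
\end{dfn}

We use Kronecker's theorem in this form:
if $1, \te, \gm$ are linearly independent over $\Q,$
then for every $k_0$ the points $(k \te, k \gm),$
for integers $k > k_0,$ are dense in $\T^2.$

\begin{thm}\label{Main}
Let $1, \te, \gm$ be linearly independent over $\Q.$
Then every $\af \in \Aut (A_{\te})$ with $\af (u) = e^{2 \pi i \gm} u$
has the tracial Rokhlin property,
and the towers can be chosen with $\af (e_j) = e_{j + 1}$
for $0 \leq j < n.$
In particular, this holds for $\af_{\te, \gm, d, f},$
for every $d \in \Z$ and every continuous $f \colon S^1 \to \R.$
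\end{thm}

\begin{proof}
Let $F,$ $\ep,$ $n,$ and $x$ be as in Definition~\ref{TRP}.
Obtain $\rho$ from Lemma~\ref{Small},
and set $N = n + 1$ and $\dt = \rho / (4 N).$
Since the unitaries $u$ and $v$ generate $A_{\te},$
there is $\ep_0 \in (0, 1)$ such that any projection
commuting with $u$ and $v$ to within $\ep_0$
commutes with all elements of $\bigcup_{j = 0}^n \af^{- j} (F)$
to within $\ep.$

By Kronecker's theorem, there is an integer $k > 2 \pi / \ep_0$ such that
\[
\dist (k \te, \Z) < \tfrac{1}{9} \dt \ep_0^2
\andeqn
k \gm \in \sigma + \Z
\quad {\mbox{with}} \quad
\tfrac{1}{N} - \dt < \sigma < \tfrac{1}{N}.
\]
Having fixed $k,$ use the density of $\Z \te$ in $\T$
to find $m \in \Z$ such that
\[
m \te \in \tfrac{\eta}{k} + \Z
\quad {\mbox{with}} \quad
\tfrac{1}{N} - 3 \dt < \eta < \tfrac{1}{N} - 2 \dt.
\]
Thus $\dt < \eta$ and $\eta + \dt < \sigma.$

We now write down a Rieffel projection.
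Let $g_0 \in C (\T)$ be the function which rises linearly
from $0$ to $1$ on $[0, \dt],$
equals $1$ on $[\dt, \eta],$
falls linearly to $0$ on $[\eta, \, \eta + \dt],$
and vanishes elsewhere.
Let $h_0 \in C (\T)$ be $(g_0 - g_0^2)^{1/2}$ on $[0, \dt]$
and zero elsewhere.
Put $g (t) = g_0 (k t)$ and $h (t) = h_0 (k t),$ and define
\[
p = g + h v^m + v^{- m} h \in A_{\te}.
\]
Explicitly,
\[
(p \xi) (t) = g_0 (k t) \xi (t)
   + h_0 (k t) \xi \big( t + \tfrac{\eta}{k} \big)
   + h_0 (k t - \eta) \xi \big( t - \tfrac{\eta}{k} \big).
\]
Regarding intervals as arcs in $\T,$ set
\[
X = \{ t \in \T \colon k t \in [0, \, \eta + \dt] \}
\andeqn
Y = \{ t \in \T \colon k t \in (\dt, \eta) \}.
\]
Then $p \xi = \xi$ on $Y$ and $p \xi = 0$ off $X.$
The set $X \setminus Y$ is the disjoint union of the pairs
$\{ t, \, t + \eta / k \}$ with $k t \in [0, \dt].$
On the values of $\xi$ at such a pair,
$p$ acts by the projection matrix
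\[
\begin{pmatrix} r & \sqrt{r - r^2} \\ \sqrt{r - r^2} & 1 - r \end{pmatrix},
\qquad r = g_0 (k t).
\]
So $p$ is a projection and $\chi_Y \leq p \leq \chi_X.$

Set $e_j = \af^j (p)$ for $0 \leq j \leq n.$
Condition~(1) holds exactly,
and Lemma~\ref{Move} gives
\[
\chi_{Y - j \gm} \leq e_j \leq \chi_{X - j \gm}.
\]
The set $X - j \gm$ is the inverse image under $t \mapsto k t$
of the arc $[0, \, \eta + \dt] - j \sigma.$
These $N$ arcs are disjoint, because $\eta + \dt < \sigma < 1 / N.$
Hence the $e_j$ are mutually orthogonal.
Also $1 - \sum_j e_j \leq \chi_K,$
where $K$ is the closed set $\T \setminus \bigcup_{j = 0}^n (Y - j \gm).$
As $t \mapsto k t$ preserves $\mu,$
\[
\mu (K) = 1 - N (\eta - \dt) < 4 N \dt = \rho.
\]
So Condition~(3) follows from Lemma~\ref{Small}.

For Condition~(2), first use $\| h \| \leq \frac{1}{2}$
and $v^m u = e^{2 \pi i \eta / k} u v^m$ to get
\[
\| [u, p] \| \leq \big| e^{2 \pi i \eta / k} - 1 \big|
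  \leq 2 \pi / k < \ep_0.
\]
Next, conjugation by $v$ fixes $v^m$
and shifts the arguments of $g_0$ and $h_0$ by $k \te.$
The functions $g_0$ and $h_0^2$ have Lipschitz constant $1 / \dt,$
so this shift changes each of them by less than $\frac{1}{9} \ep_0^2,$
and therefore changes $h_0$ by less than $\frac{1}{3} \ep_0.$
Thus
\[
\| [v, p] \| = \| v p v^* - p \|
  < \tfrac{1}{9} \ep_0^2 + \tfrac{2}{3} \ep_0 < \ep_0.
\]
By the choice of $\ep_0,$ we conclude that
$\| [e_j, a] \| = \| [p, \, \af^{- j} (a)] \| < \ep$
for $a \in F$ and $0 \leq j \leq n.$
\end{proof}

The structure of the crossed product now follows
from the general results of~\cite{OP1},
just as in Corollary~3.5 of~\cite{OP2}.
It is only for this application that the structure theory of $A_{\te}$
is required.

\begin{cor}\label{CP}
Let $1, \te, \gm$ be linearly independent over $\Q,$ let $d \in \Z,$
and let $f \colon S^1 \to \R$ be continuous.
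Put $C = C^* (\Z, A_{\te}, \af_{\te, \gm, d, f}).$
Then:
\begin{itemize}
\item[(1)]
$C$ is simple and has exactly one tracial state.
\item[(2)]
$C$ has real rank zero and stable rank one,
and traces determine the order on projections over $C.$
\item[(3)]
$C$ has Popa's local approximation property.
\end{itemize}
\end{cor}

\begin{proof}
Let $A$ be an infinite dimensional simple separable nuclear unital C*-algebra
with tracial rank zero which satisfies the Universal Coefficient Theorem,
and let $\af \in \Aut (A)$ have the tracial Rokhlin property.
By Corollaries~1.14, 4.6, and~4.7
and Theorems~3.5, 4.5, and~5.3 of~\cite{OP1},
the algebra $C^* (\Z, A, \af)$ is simple,
has the properties in (2) and~(3),
and has tracial states corresponding bijectively
to the invariant tracial states on $A.$
The algebra $A_{\te}$ has a unique tracial state,
and it satisfies the hypotheses on $A$
by~\cite{EE} and Proposition~2.6 of~\cite{Ln1}.
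So Theorem~\ref{Main} gives the result.
\end{proof}

\section{Outerness in the trace representation}\label{Sec:Outer}

In this section we reprove Theorem~2.17 of~\cite{OP2}.
The outline is the established one,
used by Kishimoto~\cite{Ks1},~\cite{Ks3}, in~\cite{OP2},
and by Lin and Matui (Proposition~5.4 of~\cite{LM}).
One takes towers in the weak closure,
and then uses functional calculus and real rank zero
in the relative commutant of a finite dimensional subalgebra.
We shorten the argument by collecting all the errors
into one positive element, called $z$ below,
so that real rank zero produces the base of the tower in a single step.

Let $A$ be a simple separable unital C*-algebra
with tracial rank zero and a unique tracial state $\tau.$
We regard $A$ as a subalgebra of the factor $M = \pi_{\tau} (A)'',$
put $\| a \|_2 = \tau (a^* a)^{1/2},$
and write ${\overline{\af}}$ for the extension to $M$
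of $\af \in \Aut (A).$
We need the following two facts.

\begin{itemize}
\item[(L)]
(Lin~\cite{Ln1},~\cite{Ln2}.)
The algebra $A$ has real rank zero,
and projections $p, q \in A$ with $\tau (p) < \tau (q)$
satisfy $p \precsim q.$
For every finite set $S \subset A$ and every $\ep_0 > 0,$
there is a finite dimensional subalgebra $D \subset A,$ with identity $q,$
such that $\tau (1 - q) < \ep_0$
and such that $\| [q, a] \| < \ep_0$ and $\dist (q a q, D) < \ep_0$
for all $a \in S.$
\item[(C)]
(Connes~\cite{Cn}.)
Let $\beta$ be an automorphism of the hyperfinite II$_1$ factor $R$
whose positive powers are all outer, and let $n \in \N.$
Then there is a sequence of projections $f_l \in R$ such that,
for all $a \in R$ and $1 \leq j \leq n,$
\[
\| [f_l, a] \|_2 \to 0, \qquad
\| f_l \beta^j (f_l) \|_2 \to 0, \qquad
\tau (f_l) \to \tfrac{1}{n + 1}.
\]
\end{itemize}
Statement~(C) is Connes' Rokhlin lemma in the central sequence algebra;
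see also Theorem~XIV.4.16, Lemma~XVII.2.2, and Theorem~XVII.1.6
of~\cite{Tk}.
Note that (L) implies that $M$ is hyperfinite,
because $A$ is $\| \cdot \|_2$-dense in $M$ and
$\| a - q a q \|_2 \leq 2 \| a \| \tau (1 - q)^{1/2}.$
We exclude $A = \C,$ for which Definition~\ref{TRP} is vacuous.

\begin{thm}\label{Criterion}
Let $A \neq \C$ be as above, and let $\af \in \Aut (A).$
Then $\af$ has the tracial Rokhlin property
if and only if ${\overline{\af}}^k$ is outer for all $k > 0.$
\end{thm}

\begin{proof}
Suppose that these powers are outer.
Then $M$ is not a matrix algebra, so (C) applies to ${\overline{\af}}.$
Let $F,$ $\ep,$ $n,$ and $x$ be given, and set $N = n + 1.$
We may assume that $F$ consists of contractions
and, by real rank zero,
that $\ep$ is less than the trace of some projection
in ${\overline{x A x}}.$
Choose $\dt > 0$ such that any $N$ projections in $A$
whose pairwise products have norm at most $2 \dt^{1/2}$
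lie within $\frac{1}{4} \ep$ of $N$ mutually orthogonal projections.
Take $D$ and $q$ as in~(L)
for $S = \bigcup_{j = 0}^n \af^{- j} (F)$ and $\ep_0 = \ep / (12 N).$
The algebra $B = D' \cap q A q$
is isomorphic to a finite direct sum of corners of $A,$
so it has real rank zero.

It is enough to find a projection $p \in B$ such that
\[
\tau (p) > \tfrac{1}{N} - 2 \ep_0
\andeqn
\| p \af^j (p) \| \leq 2 \dt^{1/2} \quad {\mbox{for $1 \leq j \leq n.$}}
\]
Indeed, we can then choose mutually orthogonal projections $e_0, \ldots, e_n$
with $\| e_j - \af^j (p) \| < \frac{1}{4} \ep,$
and Condition~(1) of Definition~\ref{TRP} is clear.
Each $a \in S$ is within $3 \ep_0$ of $D + (1 - q) A (1 - q),$
which commutes with $p.$
So $\| [p, a] \| < 6 \ep_0 \leq \frac{1}{2} \ep,$ and (2) follows.
Finally, $\tau \big( 1 - \sum_j e_j \big) = 1 - N \tau (p) < \ep,$
which gives~(3) by~(L).

Let $G$ be a finite group of unitaries of $D$ which spans $D,$
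and define $P \colon A \to B$ by
$P (a) = | G |^{-1} \sum_{w \in G} w a w^*.$
Take projections $f_l \in M$ as in~(C).
By the Kaplansky Density Theorem,
there are positive contractions $a_l \in A$ with $\| a_l - f_l \|_2 \to 0.$
Define positive elements of $B$ by
\[
b_l = P (a_l)
\andeqn
z_l = q - b_l + | G | \sum_{j = 1}^n P (\af^j (b_l)).
\]
Since $f_l$ asymptotically commutes with $G,$ we have
$\| b_l - q f_l \|_2 = \| b_l - f_l q \|_2 \to 0.$
Consequently $\liminf_l \tau (b_l) > \frac{1}{N} - \ep_0.$
Also, as $b_l$ commutes with $G,$
\[
\tau (b_l z_l)
 = \tau (b_l - b_l^2) + | G | \sum_{j = 1}^n \tau (b_l \af^j (b_l)) \to 0.
\]
Fix $l$ so that $b = b_l$ and $z = z_l$ satisfy
$\tau (b) > \frac{1}{N} - \ep_0$ and $\tau (b z) < \dt \ep_0.$

The positive contraction $h = (q - \dt^{-1} z)_{+} \in B$ satisfies
\[
\tau (h) \geq \tau (b h) \geq \tau (b) - \dt^{-1} \tau (b z)
  > \tfrac{1}{N} - 2 \ep_0.
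\]
Since ${\overline{h B h}}$ has an approximate identity of projections,
it contains a projection $p$ with
$\tau (p) \geq \tau (p h p) > \frac{1}{N} - 2 \ep_0.$
From $(z - \dt q)_{+} h = 0$ we get $p z p \leq \dt p.$
For $1 \leq j \leq n,$
the element $z$ dominates both $q - b$ and $q \af^j (b) q.$
Hence $p (1 - b) p \leq \dt p$ and $p \af^j (b) p \leq \dt p.$
As $0 \leq b \leq 1,$ it follows that
\[
\| p \af^j (p) \|
 \leq \| p \af^j (b) \| + \| \af^j ((1 - b) p) \|
 \leq 2 \dt^{1/2},
\]
as required.

Conversely, suppose that $\af$ has the tracial Rokhlin property,
and let $k > 0.$
Apply Definition~\ref{TRP} with $n = k,$
with $x$ a nonzero projection of trace at most $\frac{1}{2},$
with tolerances less than $1$ and tending to $0,$
and with increasing finite sets whose union is dense.
The levels of each tower have the same trace,
which is at least $1 / (2 k + 2).$
So the bases $p_l$ form a central sequence in $A$ with
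\[
\liminf_l \| \af^k (p_l) - p_l \|_2^2 \geq \tfrac{1}{k + 1}.
\]
On the other hand, $A$ is $\| \cdot \|_2$-dense in $M,$
so $\| w p_l w^* - p_l \|_2 \to 0$ for every unitary $w \in M.$
Thus ${\overline{\af}}^k \neq \Ad (w).$
\end{proof}

\end{document}
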